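\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Reversibility of whole-plane SLE for $\kappa>8$\\ via conformal restriction}
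\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Yu proved that whole-plane SLE$_\kappa$ is reversible for $\kappa>8$ using mating-of-trees and Liouville conformal field theory, and asked for a proof without mating-of-trees. We give a short proof based on the Loewner equation and Girsanov's theorem. The main step is that the stopped curve, viewed in a uniformizing coordinate of the region it has filled, is independent of that region. This follows by differentiating the conformal restriction formula and solving a finite linear system for moments.
\end{abstract}

\section{Introduction}

Schramm-Loewner evolution (SLE$_\kappa$) is the family of conformally invariant random curves introduced in \cite{Sch00} to describe interfaces in critical planar models. The curve is simple for $\kappa\le4$, touches itself for $\kappa\in(4,8)$, and fills space for $\kappa\ge 8$ \cite{RS05,LSW04}. It is constructed by growing it from one endpoint, so the construction gives no reason for its law to be symmetric in the two endpoints.

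For chordal SLE this symmetry was established by Zhan for $\kappa\le4$ \cite{Zha08} and by Miller and Sheffield for $\kappa\in(4,8)$ \cite{MS16}. It holds for $\kappa=8$ \cite{LSW04} and fails for $\kappa>8$.

Our subject is whole-plane $\SLE_\kappa$, which runs from $0$ to $\infty$ in $\hat\bbC=\bbC\cup\{\infty\}$. Such a curve $\eta$ is \emph{reversible} if, for every conformal automorphism $J$ of $\hat\bbC$ exchanging $0$ and $\infty$, the time-reversal of $J\circ\eta$ has the law of $\eta$ up to increasing reparametrization. Reversibility is due to Zhan for $\kappa\le4$ \cite{Zha15} and to Miller and Sheffield for $\kappa\in(4,8]$ \cite{MS17}. Viklund and Wang \cite{VW24} conjectured that it persists for large $\kappa$, in contrast with the chordal case, and Ang and Yu \cite{AY26} proved this. We give a new proof of their theorem.

\begin{theorem}\label{thm-main}
For every $\kappa>8$, whole-plane $\SLE_\kappa$ is reversible.
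\end{theorem}

The argument of \cite{AY26}, which to our knowledge is the only previous one, couples the curve with Liouville quantum gravity. Starting from the mating-of-trees theorem \cite{DMS21} and the quantum zipper for Liouville conformal field theory \cite{Ang23}, it establishes a radial mating-of-trees theorem and then degenerates the disk to a sphere. Problem~5.5 of that paper asks for a proof without mating-of-trees. The proof below uses no random field, no coupling and no other reversibility theorem. Besides It\^o calculus and classical facts on conformal maps and Loewner chains, it needs only the basic path properties of SLE listed in Section~\ref{sec-sle}.

Here is the idea. Stop $\eta$ at the time $T$ when the interior of its hull $K_T=\eta([-\infty,T])$ has conformal radius $1$ seen from $0$. Uniformize this interior by the unit disk, run the curve backwards, and let $\Xi$ record the increments of the resulting driving function. We show that $\Xi$ is independent of $K_T$ and its tip (Theorem~\ref{thm-indep}). This is the conformal Markov property of the time-reversal, which is therefore an SLE by Schramm's argument. Comparing the winding of the two curves around $0$ identifies its parameter.

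To prove independence, we apply the map $z\mapsto z+\eps z^{n+1}$ to the stopped curve. This leaves $\Xi$ unchanged, and changes the law of the curve by a density that depends only on the hull and its tip. Differentiating at $\eps=0$ gives linear equations for the conditional moments, given $\Xi$, of the Laurent coefficients of the map onto $\hat\bbC\setminus K_T$. After weighting by $e^{-\lambda T}$, these equations form a finite system with matrix $\lambda-A$, where $A$ does not involve $\Xi$. For large $\lambda$ the matrix is invertible, and we return to $\lambda=0$ by analytic continuation.

Several ingredients come from earlier work. The density is the restriction martingale of Lawler, Schramm and Werner \cite{LSW03}, whose infinitesimal form was interpreted as a Ward identity by Friedrich and Werner \cite{FW03}. The variation of the hull is a classical formula, see \cite{DS62}. The use of winding to identify $\kappa$ goes back to \cite{Sch00}. Closest in method are the works of Chavez and Pickrell \cite{CP14} and of Baverez and Jego \cite{BJ24}. They use infinitesimal restriction to determine the moments of the coefficients of a random simple loop, and they also consider weights by powers of a conformal radius. In \cite{BJ24} this is combined with Virasoro representation theory to prove uniqueness, and hence reversibility, of the SLE loop measure for $\kappa\le4$. See \cite{GQW25} for a related integration by parts formula, and \cite{Xie26} for another moment argument giving reversibility for $\kappa\le 4$. What we add is the application of such identities to the \emph{conditional} law of a space-filling hull given the curve inside it, and the observation that taking $\lambda$ large makes representation theory unnecessary.

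\medskip\noindent\textbf{Outline.}
Section~\ref{sec-prelim} collects facts on Loewner chains and space-filling curves. Section~\ref{sec-indep} proves the independence statement, and Section~\ref{sec-main} deduces Theorem~\ref{thm-main} from it. Section~\ref{sec-open} contains two questions.

\section{Preliminaries}\label{sec-prelim}

\subsection{Hulls and Loewner chains}

Let $\bbD$ be the unit disk and $\bbD^*=\hat\bbC\setminus\ol\bbD$. A \emph{hull} is a compact connected set $K\subset\bbC$ which strictly contains $\{0\}$ and has connected complement. A \emph{marked hull} is a conformal map $f$ from $\bbD^*$ onto the complement of a hull $K$ with $f(\infty)=\infty$. We think of it as $K$ together with the prime end $f(1)$, and write
\begin{equation}\label{eq-f}
f(\zeta)=a\zeta\Big(1+\sum_{k\ge1}b_k\zeta^{-k}\Big).
\end{equation}
The \emph{capacity} of $K$ is $\log|a|$. The area theorem and Koebe's growth theorem give
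\begin{equation}\label{eq-koebe}
|b_k|\le2,\qquad K\subset\{|z|\le4|a|\},\qquad
(1-|\zeta|^{-1})^2\le\Big|\frac{f(\zeta)}{a\zeta}\Big|\le(1+|\zeta|^{-1})^2 .
\end{equation}

A continuous \emph{driving function} $U=e^{iW}$, with $W:\bbR\to\bbR$ continuous, determines a \emph{whole-plane Loewner chain} \cite[Chapter 4]{Law05}. This is the increasing family of hulls $(K_t)_{t\in\bbR}$ whose conformal maps $g_t:\hat\bbC\setminus K_t\to\bbD^*$ satisfy $g_t(z)=e^{-t}z+O(1)$ at $\infty$ and
\begin{equation}\label{eq-loewner}
\partial_tg_t=v_t(g_t),\qquad v_t(w)=w\,\frac{U_t+w}{U_t-w}=-w-2\sum_{m\ge1}U_t^mw^{1-m}.
\end{equation}
As $u\downarrow t$, the set $g_t(K_u\setminus K_t)$ shrinks to $U_t$, locally uniformly in $t$. We mark $K_t$ by
\[
f_t(\zeta)=g_t^{-1}(U_t\zeta),\qquad\text{whose leading coefficient is } a_t=e^{t+iW_t}.
\]

In the other direction we have Pommerenke's criterion \cite[Theorem 1]{Pom66}. Let $(K_t)_{t\in\bbR}$ be increasing hulls such that $K_t$ has capacity $t$. Suppose that $K_u\setminus K_t$ is separated from $\infty$ in $\hat\bbC\setminus K_t$ by a crosscut whose diameter tends to $0$ as $u\downarrow t$, locally uniformly in $t$. Then $(K_t)$ is a whole-plane Loewner chain with a continuous driving function.

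\subsection{Admissible curves}

The next definition describes the topology of SLE for $\kappa>8$ in a way that is symmetric under time-reversal.

\begin{definition}\label{def-adm}
Let $\gamma:[-\infty,\infty]\to\hat\bbC$ be a continuous surjection which visits $0$ only at time $-\infty$ and visits $\infty$ only at time $\infty$. Write $O_{s,t}$ for the interior of $\gamma([s,t])$. We call $\gamma$ \emph{admissible} if $O_{s,t}$ is connected and dense in $\gamma([s,t])$ whenever $-\infty\le s<t\le\infty$, and $O_{-\infty,t}\cap O_{t,\infty}=\emptyset$ for all $t\in\bbR$.
\end{definition}

If $\gamma$ is admissible then so is $t\mapsto1/\gamma(-t)$. Moreover,
\begin{equation}\label{eq-complement}
\hat\bbC\setminus\gamma([-\infty,t])=O_{t,\infty},\qquad \hat\bbC\setminus\gamma([t,\infty])=O_{-\infty,t}.
\end{equation}
Indeed, $\hat\bbC\setminus\gamma([-\infty,t])$ is an open subset of $\gamma([t,\infty])$, while the open set $O_{t,\infty}$ misses $O_{-\infty,t}$ and hence its closure. The second identity is symmetric. In particular $K_t=\gamma([-\infty,t])$ is a hull, and its interior is a simply connected domain containing $0$.

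\begin{lemma}\label{lem-driving}
An admissible curve $\gamma$ can be reparametrized so that $K_t$ has capacity $t$ for all $t\in\bbR$. Then $(K_t)$ is a whole-plane Loewner chain with a continuous driving function, each $f_t$ extends continuously to $\ol{\bbD^*}$, and $\gamma(t)=f_t(1)$. In particular the driving function determines $\gamma$.
\end{lemma}

\begin{proof}
For $t<u$, the nonempty set $O_{t,u}$ lies in $K_u\setminus K_t$ by \eqref{eq-complement}, so the capacity is strictly increasing. We have $K_t=\bigcap_{u>t}K_u=\ol{\bigcup_{s<t}K_s}$, so the capacity is continuous by Carath\'eodory's kernel theorem. It tends to $\pm\infty$ as $t\to\pm\infty$, and we may use it as the time parameter.

For $u$ slightly larger than $t$, the set $O_{t,u}$ is a connected subset of $\hat\bbC\setminus K_t$ surrounded by a small circle centered at $\gamma(t)$. One arc of this circle is a crosscut of $\hat\bbC\setminus K_t$ separating $O_{t,u}$ from $\infty$. It also separates $K_u\setminus K_t\subset\ol{O_{t,u}}$ from $\infty$. Since $\gamma$ is locally uniformly continuous, Pommerenke's criterion applies.

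Finally, $f_t$ extends continuously because $K_t$ is locally connected \cite[Theorem 2.1]{Pom92}. As $u\downarrow t$, the set $K_u\setminus K_t$ shrinks to $\gamma(t)$ and its image under $g_t$ shrinks to $U_t$. Hence $f_t(1)=\gamma(t)$.
\end{proof}

The driving function records how the curve winds around $0$, up to an error that depends only on the current marked hull. Since $0$ is interior to $K_t$, the function $\arg(f_t(\zeta)/(a_t\zeta))$ has a continuous branch on $\ol{\bbD^*}$ vanishing at $\infty$. Let $\omega_t$ be its value at $\zeta=1$.

\begin{lemma}\label{lem-winding}
Let $\gamma$ be admissible and parametrized by capacity, and let $\theta_t$ be a continuous branch of $\arg\gamma(t)$. Then $\nu_t:=\theta_t-W_t-\omega_t$ does not depend on $t$.
\end{lemma}

\begin{proof}
Since $\gamma(t)=f_t(1)$, we have $\nu_t\in2\pi\bbZ$. We show that $\nu$ is locally constant. Let $[s,u]$ be so short that $\gamma([s,u])$ lies in a disk avoiding $0$, and that $|g_t(z)-U_t|<1$ whenever $s\le t<u$ and $z\in O_{t,u}$. On this disk take the branch of $\arg$ that agrees with $\theta$. Let $\alpha_t(z)$ be the branch of $\arg(z/g_t(z))$ on $\hat\bbC\setminus K_t$ vanishing at $\infty$, and set
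\[
\Delta(t,z)=\arg z-\alpha_t(z)-W_t\qquad\text{for } s\le t<u,\ z\in O_{t,u}.
\]
This is an argument of $g_t(z)/U_t$, so it lies within $\pi/2$ of a multiple of $2\pi$. That multiple does not depend on $z$, because $O_{t,u}$ is connected. Taking $z\in O_{t,t'}$ with $t'\downarrow t$ gives $\Delta(t,z)\to\nu_t$, so the multiple is $\nu_t$. Now fix $z\in O_{t,u}$. By \eqref{eq-loewner} the function $r\mapsto\Delta(r,z)$ is continuous on $[s,t]$, and therefore $\nu_s=\nu_t$.
\end{proof}

\subsection{Whole-plane SLE}\label{sec-sle}

From now on $\kappa>8$. Whole-plane $\SLE_\kappa$ is the Loewner chain for which $U_0$ is uniform on the unit circle and $(W_t-W_0)_{t\in\bbR}$ is an independent two-sided Brownian motion of variance $\kappa$ per unit time. Stopping times refer to the filtration of $U$. We use three known facts.
\begin{enumerate}
\item[(a)] Almost surely there is a continuous surjection $\eta:[-\infty,\infty]\to\hat\bbC$ from $0$ to $\infty$ such that $K_t=\eta([-\infty,t])$ and $\eta([t,\infty])\subset\ol{\hat\bbC\setminus K_t}$ for all $t\in\bbR$. That is, SLE is a continuous, transient, space-filling curve. See \cite{RS05} for the chordal case, and \cite[Sections 6.5--6.6]{Law05} and \cite{Law13} for the radial and whole-plane cases.
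\item[(b)] For fixed $r$, the map $g_r$ sends $\eta|_{[r,\infty)}$ to a radial $\SLE_\kappa$ in $\bbD^*$ started from $U_r$. Until it moves distance $1/2$ from $U_r$, this curve is absolutely continuous, up to time change, with respect to chordal $\SLE_\kappa$ from $U_r$ to $-U_r$ \cite{SW05}.
\item[(c)] At a positive finite stopping time, the hull of chordal $\SLE_\kappa$ is a.s.\ cut off from the domain by a crosscut, so its closure is that of a Jordan domain \cite[Theorem 6.2]{Zha10}.
\end{enumerate}
Since $U$ is stationary and rotation invariant, for each $w\in\bbC\setminus\{0\}$ the curve $w\,\eta(\cdot-\log|w|)$ has the law of $\eta$. We refer to this as scale and rotation invariance.

\begin{lemma}\label{lem-adm}
Almost surely, $\eta$ is admissible.
\end{lemma}

\begin{proof}
Call a rational interval $I=[r,t]$ \emph{short} if $g_r(K_t\setminus K_r)$ stays within distance $1/4$ of $U_r$. Every sufficiently small rational subinterval of a given bounded interval is short. By (b), (c) and the continuity of $g_r^{-1}$ up to the boundary, a.s.\ for each short $I$ the set $\eta(I)$ is the closure of a connected open set $V_I$. If two short intervals $I,I'$ overlap in more than a point, then $V_I$ and $V_{I'}$ are both dense in the interior of $\eta(I\cap I')$. This interior is nonempty, so they meet. Hence for any $s<t$, the union of the $V_I$ over short $I\subset(s,t)$ is a connected open set with closure $\eta([s,t])$. The interior of $\eta([s,t])$ lies between this set and its closure, so it is connected and dense.

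By (a), the interior of $K_t$ is disjoint from $\eta([t,\infty])$. Finally, $\bbP[0\in\eta([t,\infty])]$ does not depend on $t$ by scale invariance, and it tends to $0$ as $t\to\infty$. So it vanishes.
\end{proof}

\section{The reversed curve is independent of the hull}\label{sec-indep}

In this section we prove the main ingredient of Theorem~\ref{thm-main}. Let $D_t$ be the interior of $K_t$. By \eqref{eq-complement}, the hull $1/\eta([t,\infty])$ has complement $1/D_t$, so its capacity is minus the logarithm of the conformal radius of $D_t$ seen from $0$. By Lemmas~\ref{lem-adm} and~\ref{lem-driving}, for each $u\in\bbR$ there is thus a unique time $T_u$ at which this conformal radius equals $e^u$, and
\[
\wt\eta(u)=1/\eta(T_{-u})
\]
is an admissible curve parametrized by capacity. We mark the objects associated with $\wt\eta$ by a tilde. Set
\[
T=T_0,\qquad \Xi=(\wt W_u-\wt W_0)_{u\ge0}.
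\]
Note that $T$ is a stopping time, and that $T\ge-\log4$ by Koebe's quarter theorem.

\begin{theorem}\label{thm-indep}
The process $\Xi$ is independent of the marked hull $f_T$.
\end{theorem}

The proof uses only one property of $\Xi$. Let $\psi:\bbD\to D_T$ be the conformal map with $\psi(0)=0$ and $\psi'(0)=1$, so that $\wt g_0^{-1}(\zeta)=1/\psi(1/\zeta)$. We can read off $\Xi$ from the maps $\wt g_u\circ\wt g_0^{-1}$ for $u\ge0$, and these are determined by the domains $\psi^{-1}(D_t)$ for $t\le T$. Thus $\Xi$ is a function of $\eta|_{[-\infty,T]}$. If $\varphi$ is conformal near $K_T$ with $\varphi(0)=0$ and $\varphi'(0)=1$, then applying $\varphi$ to this curve replaces $D_t$ by $\varphi(D_t)$ and $\psi$ by $\varphi\circ\psi$. Consequently,
\begin{equation}\label{eq-invariance}
\text{applying $\varphi$ changes neither the conformal radii of the $D_t$ nor $\Xi$.}
\end{equation}

In Section~\ref{sec-variation} we compute how a marked hull varies under $z\mapsto z+\eps z^{n+1}$. In Section~\ref{sec-ibp} we compute how the law of $\eta$ varies and obtain an integration by parts formula. Section~\ref{sec-proof-indep} deduces Theorem~\ref{thm-indep}.

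\subsection{Perturbing a hull}\label{sec-variation}

By a \emph{polynomial} we mean a complex polynomial in finitely many of the variables $b_k,\ol{b_k}$ of \eqref{eq-f}. We give $b_k$ and $\ol{b_k}$ degree $k$, and write $\cP_N$ for the finite-dimensional space of polynomials of degree at most $N$. By \eqref{eq-koebe}, each polynomial is a bounded function of the marked hull.

Fix $n\ge1$ and let $\varphi(z)=z+\eps z^{n+1}$ with $\eps\in\bbC$. Define $p_m$ by
\begin{equation}\label{eq-p}
\frac{f(\zeta)^{n+1}}{\zeta f'(\zeta)}
=a^n\zeta^n\,\frac{(1+\sum_k b_k\zeta^{-k})^{n+1}}{1+\sum_k(1-k)b_k\zeta^{-k}}
=a^n\sum_{m\le n}p_m\zeta^m .
\end{equation}
Then $p_m$ is a homogeneous polynomial of degree $n-m$ in $b_1,b_2,\dots$. The constant term plays a special role, and we denote it by $q_n$:
\begin{equation}\label{eq-q}
q_n:=p_0=2n\,b_n+(\text{a polynomial in }b_1,\dots,b_{n-1}).
\end{equation}

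\begin{lemma}\label{lem-variation}
There are $\delta_0>0$ and polynomials $P_k,Q_k\in\cP_{n+k}$, $k\ge0$, with the following property. Let $f$ be a marking of a hull $K$, and suppose $\delta:=\eps a^n$ satisfies $|\delta|\le\delta_0$. Then $\varphi(K)$ is a hull, and it has a unique marking $f^\eps$ such that $H=(f^\eps)^{-1}\circ\varphi\circ f$ extends conformally across the unit circle with $H(1)=1$. For $\frac12\le|\zeta|\le2$,
\begin{equation}\label{eq-H}
\log\frac{H(\zeta)}{\zeta}=\delta\sum_{m=1}^np_m(\zeta^m-1)-\ol\delta\sum_{m=1}^n\ol{p_m}(\zeta^{-m}-1)+O(|\delta|^2).
\end{equation}
Up to errors $O(|\delta|^2)$, the coefficients of $f^\eps$ are given by
\begin{equation}\label{eq-coeff}
\log\Big|\frac{a^\eps}{a}\Big|=\Re(\delta q_n),\qquad
\frac{a^\eps}{a}=1+\delta P_0+\ol\delta Q_0,\qquad
b_k^\eps=b_k+\delta P_k+\ol\delta Q_k .
\end{equation}
The implied constants depend only on $n$ and $k$.
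\end{lemma}

\begin{proof}
After conjugating by $z\mapsto z/a$ we may assume $a=1$ and $\eps=\delta$. For small $\delta_0$, the map $\varphi$ is univalent on $\{|z|<20\}$ and $\varphi(K)\subset\{|z|<5\}$. By \eqref{eq-koebe}, for any marking $f^\eps$ of $\varphi(K)$ the map $H$ is conformal on $\{1<|\zeta|<14\}$, and $|H|\to1$ at the unit circle. So $H$ extends by reflection, and exactly one marking gives $H(1)=1$. With $g=(f^\eps)^{-1}$, set
\[
\ell(\zeta)=\log\frac{H(\zeta)}\zeta=\sum_{m\in\bbZ}\ell_m\zeta^m,\qquad \xi(\zeta)=\log\frac{g(f(\zeta))}{\zeta}.
\]
We take the branch with $\ell(1)=0$. Since $\ell$ is imaginary on the unit circle,
\begin{equation}\label{eq-ell}
\ell_{-m}=-\ol{\ell_m},\qquad \ell_0=-\sum_{m\ne0}\ell_m .
\end{equation}
The function $\xi$ is holomorphic on $\{|\zeta|\ge10\}\cup\{\infty\}$, where $|f|\ge8$. By Koebe's distortion theorem, $g'/g$ and its derivative are bounded by an absolute constant on $\{|z|\ge7\}$. So for a suitable branch of $\xi$, Taylor's formula for $\log g$ gives
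\begin{equation}\label{eq-taylor}
\ell-\xi=\delta f^{n+1}\,\frac{g'(f)}{g(f)}+O(|\delta|^2)
=\delta\,\frac{f^{n+1}}{\zeta f'}\,(1+\zeta\xi')+O(|\delta|^2)\qquad\text{for }10\le|\zeta|\le13 .
\end{equation}

We use \eqref{eq-taylor} twice. First, it shows that $\ell-\xi=O(|\delta|)$. As $\xi$ contains no positive powers of $\zeta$, this gives $\ell_m=O(13^{-m}|\delta|)$ for $m\ge1$. By \eqref{eq-ell}, $\ell=O(|\delta|)$ on $|\zeta|=10$. Hence $\xi=O(|\delta|)$ for $|\zeta|\ge10$, and $\xi'=O(|\delta|)$ for $|\zeta|\ge11$. Substituting this into \eqref{eq-taylor}, we get
\[
\ell-\xi=\delta\sum_{m\le n}p_m\zeta^m+O(|\delta|^2)\qquad\text{for }11\le|\zeta|\le13 .
\]
Comparing positive powers again and using \eqref{eq-ell} gives \eqref{eq-H}, in fact for $\frac1{12}\le|\zeta|\le12$.

Subtracting the last display from \eqref{eq-H} gives an expansion of $\xi$. Since $f(\zeta)=f^\eps(\zeta e^{\xi(\zeta)})$, on $|\zeta|=12$ we have $f^\eps=f-\zeta f'\xi+O(|\delta|^2)$, that is,
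\[
f^\eps=f+\zeta f'\Big[\delta\Big(\sum_{m\le0}p_m\zeta^m+\sum_{m=1}^np_m\Big)+\ol\delta\sum_{m=1}^n\ol{p_m}(\zeta^{-m}-1)\Big]+O(|\delta|^2).
\]
The coefficient of $\zeta$ is $a^\eps=1+\delta q_n+2i\Im(\delta\sum_{m=1}^np_m)+O(|\delta|^2)$, which gives the first two formulas in \eqref{eq-coeff}. The coefficient of $\zeta^{1-k}$ is $a^\eps b_k^\eps$, and its first-order terms have degree at most $n+k$. This gives the third.
\end{proof}

\subsection{An integration by parts formula}\label{sec-ibp}

Fix $R\in\bbR$. For $t\le R$ we apply Lemma~\ref{lem-variation} to $f_t$, with $\delta_t=\eps a_t^n$. Let $\sigma_t=\log|a_t^\eps|$ be the capacity of $\varphi(K_t)$. We take $\eps$ so small that $|\eps|e^{nR}\le\delta_0$ and $\sigma_R\ge R-1$ for every realization of $\eta$. Let $g_t^\eps:\hat\bbC\setminus\varphi(K_t)\to\bbD^*$ be the conformal map fixing $\infty$ with positive derivative there, and define the real function $h_t$, continuous in $t$, by
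\[
e^{ih_t(x)}=g_t^\eps\circ\varphi\circ g_t^{-1}(e^{ix}).
\]
Below, $h_t',h_t'',h_t'''$ and the Schwarzian derivative $\cS h_t$ are evaluated at $W_t$ unless another argument is shown. The standard transformation rules \cite[Section 4.6]{Law05} say that $\varphi\circ\eta$ has driving function $e^{ih_t(W_t)}$ at capacity time $\sigma_t$, that $\partial_t\sigma_t=(h_t')^2$, and that
\begin{equation}\label{eq-h}
\partial_th_t(x)=(h_t')^2\cot\frac{h_t(x)-h_t(W_t)}2-h_t'(x)\cot\frac{x-W_t}2 .
\end{equation}
In particular, the marked hull of $\varphi\circ\eta$ at capacity time $\sigma_t$ is $f_t^\eps$. Let $\beta=\frac{6-\kappa}{2\kappa}$ and $c=(3\kappa-8)\beta$, and define
\begin{equation}\label{eq-M}
M_t=(h_t')^\beta\exp\Big(\frac{(\kappa-2)\beta}4(\sigma_t-t)-\frac c6\int_{-\infty}^t\Big[\cS h_s+\frac{(h_s')^2-1}2\Big]ds\Big).
\end{equation}
We first check that, to first order, $M_t$ is a polynomial function of the current marked hull.

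\begin{lemma}\label{lem-expansion}
The integral in \eqref{eq-M} converges. There is $r_n\in\cP_n$, depending only on $n$ and $\kappa$, such that
\[
M_t=1+2\Re\big(\delta_t\,r_n(f_t)\big)+O(|\delta_t|^2)\qquad\text{for }t\le R,
\]
with a deterministic implied constant.
\end{lemma}

\begin{proof}
With $H_t$ as in Lemma~\ref{lem-variation}, we have $h_t(W_t+x)-h_t(W_t)=-i\log H_t(e^{ix})$. By \eqref{eq-H} and Cauchy's estimates, $h_t''=O(|\delta_t|)$ and
\[
h_t'=1+2\Re\Big(\delta_t\sum_{m=1}^nmp_m\Big)+O(|\delta_t|^2),\qquad
h_t'''=-2\Re\Big(\delta_t\sum_{m=1}^nm^3p_m\Big)+O(|\delta_t|^2).
\]
Also $\sigma_t-t=\Re(\delta_tq_n)+O(|\delta_t|^2)$ by \eqref{eq-coeff}. So only the integral needs attention. Its integrand at time $t$ is
\begin{equation}\label{eq-integrand}
-2\Re\Big(\eps a_t^n\sum_{m=1}^n(m^3-m)p_m\Big)+O(|\eps|^2e^{2nt}).
\end{equation}

The main term is an exact time derivative. Let $I_t=\frac1{2\pi i}\oint z^{n+1}\cS g_t(z)\,dz$, the integral being over a large circle. By \eqref{eq-loewner} and the chain rule for the Schwarzian,
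\[
\partial_t\cS g_t=v_t'''(g_t)\,(g_t')^2,\qquad v_t'''(w)=2\sum_{m\ge1}(m^3-m)U_t^mw^{-m-2}.
\]
Substituting $z=f_t(\zeta)$ and using \eqref{eq-p}, we find
\[
\partial_tI_t=\frac1{2\pi i}\oint\frac{f_t^{n+1}}{f_t'}\cdot2\sum_{m\ge1}(m^3-m)\zeta^{-m-2}\,d\zeta=2a_t^n\sum_{m=1}^n(m^3-m)p_m .
\]
On the other hand, $\cS f(\zeta)=\sum_{m\ge2}s_m\zeta^{-m-2}$, where $s_m$ is a homogeneous polynomial of degree $m$. The same substitution gives
\[
I_t=-\frac1{2\pi i}\oint\frac{f_t^{n+1}}{f_t'}\,\cS f_t\,d\zeta=-a_t^n\sum_{m=2}^np_ms_m ,
\]
which tends to $0$ as $t\to-\infty$. Integrating \eqref{eq-integrand} therefore gives $\Re(\delta_t\sum_{m=2}^np_ms_m)+O(|\delta_t|^2)$. The lemma follows, with
\[
r_n=\beta\sum_{m=1}^nmp_m+\frac{(\kappa-2)\beta}8\,q_n-\frac c{12}\sum_{m=2}^np_ms_m\in\cP_n.\qedhere
\]
\end{proof}

Next comes the whole-plane form of the restriction property of \cite{LSW03}.

\begin{lemma}\label{lem-girsanov}
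The process $(M_t)_{t\le R}$ is a bounded martingale with mean $1$. Under $\bbP$ weighted by $M_R$, the curve $\varphi\circ\eta$, parametrized by capacity and stopped at time $R-1$, has the $\bbP$-law of $\eta|_{[-\infty,R-1]}$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq-h} around $x=W_t$ gives
\[
(\partial_th_t)(W_t)=-3h_t'',\qquad
(\partial_th_t')(W_t)=\frac{(h_t'')^2}{2h_t'}-\frac43h_t'''+\frac{h_t'-(h_t')^3}6 .
\]
By It\^o's formula,
\[
\frac{d(h_t')^\beta}{(h_t')^\beta}=\beta\frac{h_t''}{h_t'}\,dW_t+\Big[\frac c6\,\cS h_t+\frac\beta6\big(1-(h_t')^2\big)\Big]dt .
\]
Since $\frac{(\kappa-2)\beta}4-\frac c{12}=\frac\beta6$, the exponential in \eqref{eq-M} cancels the drift, and $dM_t=\beta(h_t''/h_t')M_t\,dW_t$. By Lemma~\ref{lem-expansion}, $M$ is bounded and tends to $1$ as $t\to-\infty$. This proves the first claim.

By Girsanov's theorem, under the weighted measure $dW_t=\sqrt\kappa\,dB_t+\kappa\beta(h_t''/h_t')\,dt$ for a Brownian motion $B$. As $\kappa\beta=3-\frac\kappa2$,
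\[
d\big(h_t(W_t)\big)=h_t'\,dW_t+\Big(\frac\kappa2-3\Big)h_t''\,dt=\sqrt\kappa\,h_t'\,dB_t .
\]
Recall that $\partial_t\sigma_t=(h_t')^2$. So in capacity time, the driving function of $\varphi\circ\eta$ evolves after any given time as a Brownian motion on the circle, of variance $\kappa$ per unit time and independent of its past. Letting the given time tend to $-\infty$ shows that its one-time marginals are uniform. Hence it has the law of $U$ on $(-\infty,R-1]$.
\end{proof}

We now combine these lemmas with \eqref{eq-invariance}. From here on, polynomials inside an expectation are evaluated at $f_T$.

\begin{proposition}\label{prop-ibp}
For each $n\ge1$ there is a linear operator $\cL_n$ on polynomials, mapping $\cP_N$ into $\cP_{N+n}$ for every $N$, such that the following holds. If $X$ is a bounded real measurable function of $\Xi$, $F$ is a polynomial and $\lambda>0$, then
\begin{equation}\label{eq-ibp}
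\lambda\,\bbE\big[Xe^{-\lambda T}q_nF\big]=\bbE\big[Xe^{-\lambda T}\cL_nF\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth function with compact support, and choose $R$ so that the support lies in $(-\infty,R-1)$. For a marked hull $f$ set $\Psi(f)=\chi(\log|a|)\,a^{-n}F(f)$. The random variable $X\Psi(f_T)$ is a functional of $\eta|_{[-\infty,R-1]}$. We evaluate the same functional on $\varphi\circ\eta$, using \eqref{eq-invariance}. If $T\le R$ we get $X\Psi(f_T^\eps)$. If $T>R$ we get $0$, because the conformal radius is still less than $1$ at capacity time $\sigma_R\ge R-1$. So Lemma~\ref{lem-girsanov} and optional stopping give
\begin{equation}\label{eq-finite}
\bbE[X\Psi(f_T)]=\bbE\big[\mathbf 1_{T\le R}\,X\,\Psi(f_T^\eps)\,M_T\big]
\end{equation}
for all small $\eps\in\bbC$.

By Lemmas~\ref{lem-variation} and~\ref{lem-expansion}, on $\{T\le R\}$ the quantity $\Psi(f_T^\eps)M_T$ has a first-order expansion in $\eps$ and $\ol\eps$, with bounded coefficients and a uniform error $O(|\eps|^2)$. In the coefficient of $\eps$, the factor $a_T^n$ in $\delta_T$ cancels the factor $a_T^{-n}$ in $\Psi$. That coefficient is $\frac12(\chi'(T)q_nF+\chi(T)\cL_nF)$, where
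\[
\cL_nF=2\sum_{k\ge1}\Big(P_k\frac{\partial F}{\partial b_k}+\ol{Q_k}\frac{\partial F}{\partial\ol{b_k}}\Big)+2(r_n-nP_0)F .
\]
This operator raises the degree by at most $n$. The left side of \eqref{eq-finite} does not depend on $\eps$, so
\[
\bbE\big[X\big(\chi'(T)q_nF+\chi(T)\cL_nF\big)\big]=0 .
\]
Polynomials are bounded and $T\ge-\log4$, so we may let $\chi$ approach $e^{-\lambda t}$ by dominated convergence. This gives \eqref{eq-ibp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-indep}}\label{sec-proof-indep}

\begin{proof}[Proof of Theorem~\ref{thm-indep}]
Fix $N$. By \eqref{eq-q}, the monomials of degree at most $N$ in $q_1,\ol{q_1},q_2,\ol{q_2},\dots$ form a basis of $\cP_N$. We define a linear map $A:\cP_N\to\cP_N$ on this basis. Set $A1=0$. For every other basis element $G$, choose a factorization $G=q_nF$ or $G=\ol{q_n}\,\ol F$ with $F\in\cP_{N-n}$, and set $AG=\cL_nF$ or $AG=\ol{\cL_nF}$ respectively. Note that $A$ does not depend on $X$ or $\lambda$.

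By \eqref{eq-ibp} and its complex conjugate, $\bbE[Xe^{-\lambda T}(\lambda-A)G]=0$ for every nonconstant basis element $G$. Writing $G(0)$ for the constant term of $G$, we conclude that
\[
\bbE\big[Xe^{-\lambda T}(\lambda-A)G\big]=\lambda\,G(0)\,\bbE\big[Xe^{-\lambda T}\big]\qquad\text{for all }G\in\cP_N .
\]
For large $\lambda$ the map $\lambda-A$ is invertible. Hence for each $G\in\cP_N$ we have $\bbE[Xe^{-\lambda T}G]=C_G(\lambda)\,\bbE[Xe^{-\lambda T}]$, where $C_G(\lambda)=\lambda\cdot((\lambda-A)^{-1}G)(0)$ does not depend on $X$. Comparing with the case $X=1$ gives
\[
\bbE\big[Xe^{-\lambda T}G\big]\,\bbE\big[e^{-\lambda T}\big]=\bbE\big[Xe^{-\lambda T}\big]\,\bbE\big[e^{-\lambda T}G\big]
\]
for large $\lambda$. Since $T\ge-\log4$, both sides are holomorphic on $\{\Re\lambda>0\}$ and continuous at $\lambda=0$. So the identity holds at $\lambda=0$, where it reads $\bbE[XG]=\bbE[X]\,\bbE[G]$. This is true for every polynomial $G$, and the $b_k$ are bounded. By the Stone--Weierstrass theorem, $\Xi$ is independent of the sequence $b=(b_k)_{k\ge1}$ of coefficients of $f_T$.

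It remains to include $a_T$. The sequence $b$ determines the hull $K_T/a_T$, whose interior has conformal radius $1/|a_T|$. So $|a_T|$ is a function of $b$. Rotating $\eta$ rotates $a_T$ and preserves $(\Xi,b)$, so by rotation invariance $a_T/|a_T|$ is uniform and independent of $(\Xi,b)$. Therefore $\Xi$ is independent of $(a_T,b)$, that is, of $f_T$.
\end{proof}

\section{Identifying the time-reversal}\label{sec-main}

In this section we deduce Theorem~\ref{thm-main}. The first step is Schramm's characterization of SLE \cite{Sch00}, applied to $\wt\eta$.

\begin{lemma}\label{lem-levy}
There are constants $\wt\kappa\ge0$ and $\mu\in\bbR$ such that $\wt W_u-\wt W_0=\sqrt{\wt\kappa}\,B_u+\mu u$ for a standard two-sided Brownian motion $B$. Moreover, $\wt U_0$ is uniform and independent of these increments.
\end{lemma}

\begin{proof}
By the strong Markov property, $Y=(W_{T+s}-W_T)_{s\ge0}$ is independent of $\eta|_{[-\infty,T]}$, and hence of $(\Xi,f_T)$. Together with Theorem~\ref{thm-indep}, this shows that $\Xi$ is independent of $(f_T,Y)$. Through the Loewner equation, $(f_T,Y)$ determines $\eta|_{[T,\infty]}$, and so it determines $(\wt U_u)_{u\le0}$. Thus $\Xi$ is independent of $(\wt U_u)_{u\le0}$.

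By scale invariance, for every $u_0\in\bbR$ the process $(\wt W_{u_0+u}-\wt W_{u_0})_{u\ge0}$ has the law of $\Xi$ and is independent of $(\wt U_u)_{u\le u_0}$. So $\wt W$ is a continuous process with stationary independent increments, which gives the first claim. The second follows from rotation invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show that $\wt\kappa=\kappa$ and $\mu=0$. Let $\theta_t$ be a continuous branch of $\arg\eta(t)$. Then $u\mapsto-\theta_{T_{-u}}$ is a continuous branch of $\arg\wt\eta(u)$. Computing $\theta_{T_u}-\theta_{T}$ by Lemma~\ref{lem-winding}, once for $\eta$ and once for $\wt\eta$, we get
\begin{equation}\label{eq-windings}
(W_{T_u}-W_T)+(\wt W_{-u}-\wt W_0)=(\omega_T-\omega_{T_u})+(\wt\omega_0-\wt\omega_{-u}).
\end{equation}
By scale invariance, the laws of $\omega_{T_u}$, $\wt\omega_{-u}$ and $W_{T_u}-W_u$ do not depend on $u$. Divide \eqref{eq-windings} by $\sqrt u$ and let $u\to\infty$. The right side tends to $0$ in probability. The first term on the left converges in law to a centered Gaussian of variance $\kappa$. The second is Gaussian with mean $-\mu\sqrt u$ and variance $\wt\kappa$. This forces $\mu=0$ and $\wt\kappa=\kappa$.

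By Lemma~\ref{lem-levy}, $\wt U$ therefore has the law of $U$, and by Lemma~\ref{lem-driving}, $\wt\eta$ has the law of $\eta$. This is reversibility for $J(z)=1/z$. Any other conformal automorphism exchanging $0$ and $\infty$ is of the form $z\mapsto w/z$, and is covered by scale and rotation invariance.
\end{proof}

\section{Open problems}\label{sec-open}

Ang and Yu also ask for which $\rho\in(-2,\frac\kappa2-4)$ whole-plane $\SLE_\kappa(\rho)$ is reversible \cite[Problem 5.3]{AY26}. When $\rho\neq0$, the restriction martingale involves the position of the force point on the boundary of the hull. The functions $q_n$ and $\ol{q_n}$ then no longer generate all the relevant observables, so the argument of Section~\ref{sec-proof-indep} does not close as it stands.

\begin{prob}
For $\kappa>8$ and $\rho\ne0$, use an analog of Proposition~\ref{prop-ibp} to describe the time-reversal of whole-plane $\SLE_\kappa(\rho)$.
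\end{prob}

For $\kappa\in(4,8)$, the curve is not admissible and its hull does not determine the domain left to the reversed curve. Reversibility is known in this range \cite{MS17}, but our argument does not apply.

\begin{prob}
Find a proof of reversibility for $\kappa\in(4,8)$ based on conformal restriction.
\end{prob}

\end{document}
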